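\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hscale=0.7,vscale=0.82]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\se}{\subseteq}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\newenvironment{prf}{\begin{proof}[\textbf{\upshape Proof.}]}{\end{proof}}

\begin{document}
\title{\textbf{A Short Proof of the Smoothing Theorem for Principal
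Bundles with Infinite-Dimensional Structure Group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $K$ be a locally convex Lie group and $M$ a paracompact
manifold with corners of finite dimension. M\"uller and Wockel proved
that the smooth and the continuous classification of principal
$K$-bundles over $M$ agree. We give a short, self-contained proof of
their theorem and of its relative versions. It modifies local sections
in place of transition functions, and it carries no estimates and no
shrinking covers through its inductions. The last section draws the
consequence for \v{C}ech cohomology.
\\[\baselineskip]
\textbf{Keywords:} locally convex Lie groups, manifolds with corners,
smoothing of principal bundles, smoothing of bundle equivalences,
non-abelian \v{C}ech cohomology
\end{abstract}

\begin{center}\textbf{\Large Introduction}\end{center}

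\noindent The subject of this paper is the passage from continuous to
smooth principal $K$-bundles over $M$. Throughout, $K$ is a Lie group
modeled on a locally convex space, which need be neither complete nor
metrizable, and $M$ is a finite-dimensional paracompact manifold with
corners. We give a new proof of the following result of M\"uller and
Wockel \cite{MW}, including their versions relative to a closed subset
of $M$.

\begin{nntheorem}
Every continuous principal $K$-bundle over $M$ admits a smooth
structure. If there is a continuous equivalence between two smooth
principal $K$-bundles over $M$, then there is a smooth one.
\end{nntheorem}

One way to this theorem leads through classifying spaces, which carry
diffeologies by \cite{MaW} and \cite{CW}. Kihara \cite{Ki} combines
the classification of bundles with a model structure on diffeological
spaces. He obtains the theorem in the convenient setting, even for
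many infinite-dimensional base manifolds, which we do not treat.

The original proof is direct. It builds a new, smooth cocycle close to
the given one, and then an equivalence between the two. Besides an
approximation theorem quoted from \cite{Wo}, it needs infinitely many
nested covers and a triply indexed system of identity neighborhoods,
which controls how errors propagate through the cocycle condition. The
statement on equivalences also follows from Wockel's generalization
\cite{Wo} of Steenrod's approximation theorem \cite[Sect.\ 6.7]{St}.
That proof has to control errors as well, since each step must keep
the section inside the charts to be used in later steps. For
finite-dimensional Lie groupoids and a compact base, an inductive
smoothing of cocycles up to concordance appears in
\cite[Lemma 7.5]{FPT}.

\medskip

The paper is arranged as follows. The first section fixes the language
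of local sections. The second contains the entire proof, which rests
on two observations. First, \emph{every} continuous map from a cube to
$K$ is the product of a smooth map and a map into one fixed chart. A
smoothing step on a cube is therefore always possible, however large
the previous modifications were. Second, this step keeps every point
of smoothness. As a result, the local sections of a bundle can be made
compatible one pair at a time, in the manner of the Gram--Schmidt
process. The cocycle condition holds automatically, and the
topological bundle never changes. We use only the chain rule, smooth
partitions of unity and general topology, and quote no approximation
theorem. The third section translates the result into \v{C}ech
cohomology.

Several ingredients are borrowed. The density statement behind Lemma
\ref{lem:factor} is known (cf.\ \cite[Sect.\ A.3]{Ne}, \cite{Wo}), and
reducing it to maps near the identity is a device familiar from
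Cartan's lemma on holomorphic matrices \cite{Ca}. Formula
\eqref{eqn:fade} is the ``fading out'' of \cite{MW}, applied to one
factor of a product. Running such interpolations over a locally finite
family follows \cite{St} and \cite{Wo}, and our order on pairs of
indices is that of \cite{MW}. Adjusting one chart after another is the
classical way to find a smooth atlas on a $C^{1}$-manifold
\cite[Th.\ 2.2.9]{Hi}. What we add is the arrangement of these ideas
that makes all error control unnecessary.

\section{Principal Bundles and Local Sections}

This section collects conventions and standard facts. All manifolds
are Hausdorff, and smoothness is meant as in \cite{MW} and \cite{GN}.
We call a map \emph{smooth at $x$} if it is smooth on some
neighborhood of $x$. The interior of $B\se M$ in $M$ is denoted by
$B^{0}$. We fix a chart $\varphi\colon W\to\varphi(W)$ of $K$ with
$e\in W$, $\varphi(e)=0$ and $\varphi(W)$ convex.

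\begin{definition}[Compatible Sections]
Let $\cP=(K,\eta\colon P\to M)$ be a continuous principal $K$-bundle.
By a \emph{section} we mean a continuous section of $\eta$ over an
open subset of $M$. Two sections $s,t$ determine a continuous
$K$-valued \emph{transition function} $s^{-1}t$ on their common domain
by $t=s\cdot(s^{-1}t)$. We write
\[
s\sim_{x}t\quad:\Leftrightarrow\quad s^{-1}t\text{ is smooth at }x.
\]
Since the group operations of $K$ are smooth, this is an equivalence
relation on the sections defined at $x$.
\end{definition}

\begin{definition}[Smooth Structure]
A \emph{smooth structure} on $\cP$ is given by sections $s_{i}$ whose
domains cover $M$ and whose transition functions $s_{i}^{-1}s_{j}$ are
smooth. The local trivializations $(x,k)\mapsto s_{i}(x)\cdot k$ are
then declared to be diffeomorphisms, and $\cP$ is called a
\emph{smooth principal bundle}. A section $s$ is smooth at $x$ if and
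only if $s\sim_{x}s_{i}$ for one, hence every, $s_{i}$ defined at $x$.
\end{definition}

\begin{remark}[Local Form of an Equivalence]\label{rem:equiv}
A \emph{continuous equivalence} between principal $K$-bundles $\cP$
and $\cP'$ is a $K$-equivariant homeomorphism $\Omega\colon P\to P'$
covering the identity of $M$. Suppose that both bundles are smooth and
have smooth sections $s$ and $s'$ over $V$. Then
\[
\Omega\big(s(x)\cdot k\big)=s'(x)\cdot f(x)\cdot k
\]
sets up a bijection between continuous equivalences over $V$ and
continuous maps $f\colon V\to K$. We call $\Omega$ \emph{smooth at
$x\in V$} if $f$ is smooth at $x$. This holds if and only if the map
$\Omega$ is smooth near $\eta^{-1}(x)$, so it does not depend on $s$
and $s'$. As $\Omega^{-1}$ corresponds to the pointwise inverse of
$f$, an equivalence that is smooth at all points is a diffeomorphism.
\end{remark}

\begin{remark}[Covers by Cubes]\label{rem:cubes}
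Being paracompact, $M$ is normal and has second countable components.
All our statements can be proved on each component separately, so we
assume in the proofs that $M$ is second countable. Its open subsets
are then manifolds of the same kind.

A \emph{cube} in $M$ is a subset that some chart maps onto a product
of $d=\dim M$ compact intervals of positive length. We identify it
with $[0,1]^{d}$. Each point of $M$, boundary points included, has a
neighborhood basis of cubes.

Suppose that a closed set $A\se M$ is covered by a family of open
sets. Then there is a locally finite (possibly finite) sequence of
cubes $B_{i}$, each contained in a member of the family, and there are
smooth functions $\lambda_{i}\colon M\to[0,1]$ with
$\supp\lambda_{i}\se B_{i}^{0}$, such that near each point of $A$ some
$\lambda_{i}$ is identically $1$. To see this, exhaust $M$ by compact
sets $L_{m}\se L_{m+1}^{0}$, with $L_{m}=\emptyset$ for $m\leq0$.
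Around each point of the compact set $A\cap L_{m}\setminus
L_{m-1}^{0}$, take a small cube that misses $L_{m-2}$ and a bump
function that equals $1$ near the point. For each $m$, finitely many
of these suffice.
\end{remark}

\section{Smoothing Bundles and Bundle Equivalences}

We first factorize maps on a cube and derive from this a smoothing
procedure that loses no point of smoothness. The two theorems are
applications of this procedure.

\begin{lemma}[Factorization on a Cube]\label{lem:factor}
Let $B=[0,1]^{d}$. Every continuous map $f\colon B\to K$ is a
pointwise product $f=h\cdot u$ of a smooth map $h\colon B\to K$ and a
continuous map $u\colon B\to W$.
\end{lemma}

\begin{prf}
With the compact-open topology, $C(B,K)$ is a topological group in
which $N:=C(B,W)$ is an open identity neighborhood. Let $H$ be the
closure of the subgroup of smooth maps.

We claim that $N\se H$. For $u\in N$, put $v:=\varphi\circ u$. Take a
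finite smooth partition of unity $(\rho_{a})$ on $B$ whose supports
have diameter at most $\delta$, and points $x_{a}\in\supp\rho_{a}$.
The map $v_{\delta}:=\sum_{a}\rho_{a}\,v(x_{a})$ is smooth and has
values in the convex set $\varphi(W)$. For each continuous seminorm
$p$ on the model space, uniform continuity of $v$ gives
\[
\sup_{x\in B}p\big(v_{\delta}(x)-v(x)\big)\leq
\sup_{|y-z|\leq\delta}p\big(v(y)-v(z)\big)\longrightarrow0
\qquad(\delta\to0).
\]
So the smooth maps $\varphi^{-1}\circ v_{\delta}$ converge to $u$,
which proves the claim.

Hence the subgroup $H$ is both open and closed. The maps $x\mapsto
f(tx)$, $t\in[0,1]$, form a path in $C(B,K)$ from a constant map,
which lies in $H$, to $f$. Thus $f\in H$, and the neighborhood $f\cdot
N^{-1}$ of $f$ contains a smooth map $h=f\cdot u^{-1}$ with $u\in N$.
\end{prf}

\begin{proposition}[Smoothing without Loss]\label{prop:smoothing}
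Let $A\se O\se M$, where $A$ is closed and $O$ is open, and let
$\Omega\colon P\to P'$ be a continuous equivalence of smooth principal
$K$-bundles over $M$. Then there is a continuous equivalence
$\wt{\Omega}\colon P\to P'$ that
\begin{itemize}
\item equals $\Omega$ over $M\setminus O$,
\item is smooth at every point of $A$, and
\item is smooth at every point at which $\Omega$ is smooth.
\end{itemize}
The same holds for continuous maps $M\to K$ in place of equivalences.
\end{proposition}

\begin{prf}
Choose $B_{i}$ and $\lambda_{i}$ for $A$ as in Remark \ref{rem:cubes},
with each $B_{i}$ inside an open set $V_{i}\se O$ over which both
bundles have smooth sections. Put $\Omega_{0}:=\Omega$. Given
$\Omega_{i-1}$, let $f\colon V_{i}\to K$ be its local form, write
$f|_{B_{i}}=h\cdot u$ by Lemma \ref{lem:factor}, and set
\begin{equation}\label{eqn:fade}
g(x):=h(x)\cdot\varphi^{-1}\Big(\big(1-\lambda_{i}(x)\big)\,
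\varphi\big(u(x)\big)\Big)\qquad\text{for }x\in B_{i}^{0}.
\end{equation}
Then $g=f$ on $B_{i}^{0}\setminus\supp\lambda_{i}$. So there is a
continuous equivalence $\Omega_{i}$ that has the local form $g$ over
$B_{i}^{0}$ and equals $\Omega_{i-1}$ over
$M\setminus\supp\lambda_{i}$.

If $f$ is smooth at $x\in B_{i}^{0}$, then so is $u=h^{-1}\cdot f$,
and hence so is $g$. Thus $\Omega_{i}$ is smooth wherever
$\Omega_{i-1}$ is. If $\lambda_{i}=1$ near $x$, then $g=h$ near $x$,
so $\Omega_{i}$ is smooth at such points as well.

As the $B_{i}$ are locally finite, each point of $M$ has a
neighborhood over which the sequence $(\Omega_{i})$ is eventually
constant. Its limit $\wt{\Omega}$ is therefore a continuous
equivalence with the three stated properties. The last assertion is
the case $P=P'=M\times K$.
\end{prf}

\begin{theorem}[Existence of Smooth Structures]\label{thm:bundles}
Let $\cP$ be a continuous principal $K$-bundle over $M$. Let $C\se M$
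be closed, and let a smooth structure on $\cP|_{S}$ be given for some
open set $S\supseteq C$. Then $\cP$ has a smooth structure that agrees
with the given one over an open neighborhood $T$ of $C$.

In particular, $\cP|_{T}$ extends to a smooth bundle $\wt{\cP}$ over
$M$, and there is a continuous equivalence $P\to\wt{P}$ that is the
identity over $T$.
\end{theorem}

\begin{prf}
Choose an open set $T$ with $C\se T\se\ol{T}\se S$. Each point of $M$
has an open neighborhood $V$ with a section that is smooth on $V\cap
T$ for the given structure: for a point of $S$ take a smooth section,
and for any other point take $V$ disjoint from $T$. Since $M$ is
locally compact and second countable, we find such sections
$s_{n}\colon V_{n}\to P$ and compact sets $A_{n}$ and $D_{n}$, for
$n=1,2,\dotsc$, with
\[
A_{n}\se D_{n}^{0}\se D_{n}\se V_{n}\qquad\text{and}\qquad
M=\bigcup\nolimits_{n}A_{n}^{0}.
\]
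These sets stay fixed. We shall modify the $s_{n}$, keeping them
smooth over $T$, so as to achieve for all $i<n$ the condition
\begin{equation}\tag{$*_{in}$}
s_{i}\sim_{x}s_{n}\quad\text{for all }x\in A_{i}\cap V_{n}.
\end{equation}
We treat the pairs $(i,n)$ in the order
$(1,2),(1,3),(2,3),(1,4),\dotsc$, and step $(i,n)$ changes only
$s_{n}$.

In step $(i,n)$, apply Proposition \ref{prop:smoothing} to the map
$f:=s_{i}^{-1}s_{n}$ on the manifold $V:=V_{i}\cap V_{n}$, with the
closed subset $A_{i}\cap V$ and the open subset $D_{i}^{0}\cap V$. The
resulting map $g\colon V\to K$ equals $f$ outside $D_{i}$. Hence
\[
s_{n}':=\begin{cases}
s_{i}\cdot g&\text{on }V,\\
s_{n}&\text{on }V_{n}\setminus D_{i}
\end{cases}
\]
is a well-defined section over the union $V_{n}$ of these two open
sets. It satisfies $(*_{in})$, because $g$ is smooth at the points of
$A_{i}\cap V=A_{i}\cap V_{n}$. For $x\in V_{n}$ we also have
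\begin{equation}\label{eqn:noloss}
s_{n}'\sim_{x}s_{n}\qquad\text{if }x\notin V_{i}\text{ or }
s_{i}\sim_{x}s_{n}.
\end{equation}
Indeed, $s_{n}'=s_{n}$ near $x$ in the first case. In the second, $f$
is smooth at $x$, hence so is $g$, and
$s_{n}'\sim_{x}s_{i}\sim_{x}s_{n}$.

We check that replacing $s_{n}$ by $s_{n}'$ destroys nothing. The only
earlier conditions that involve $s_{n}$ are $(*_{jn})$ for $j<i$ and
smoothness over $T$. So it suffices to show $s_{n}'\sim_{x}s_{n}$ for
each $x\in V_{n}$ that lies in $T$ or in some $A_{j}$ with $j<i$. By
\eqref{eqn:noloss}, we may assume that $x\in V_{i}$, and we need only
show $s_{i}\sim_{x}s_{n}$. If $x\in T$, both sections are smooth at
$x$ for the given structure. If $x\in A_{j}$, then
\[
s_{i}\sim_{x}s_{j}\sim_{x}s_{n}
\]
by $(*_{ji})$ and $(*_{jn})$, which were established earlier. This
completes the step.

Each $s_{n}$ is changed only $n-1$ times, and the final sections
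satisfy all conditions $(*_{in})$. Their restrictions to the open
cover $(A_{n}^{0})$ thus have smooth transition functions and define a
smooth structure on $\cP$. It agrees with the given one over $T$,
since the $s_{n}$ have remained smooth there. For the last assertion,
let $\wt{\cP}$ be $\cP$ with this structure and take the identity map
as the equivalence.
\end{prf}

\begin{theorem}[Existence of Smooth Equivalences]\label{thm:equiv}
Let $\Omega\colon P\to P'$ be a continuous equivalence of smooth
principal $K$-bundles over $M$ that is smooth near $\eta^{-1}(C)$ for
a closed set $C\se M$. Then there is a smooth equivalence $P\to P'$
that equals $\Omega$ over an open neighborhood $T$ of $C$.
\end{theorem}

\begin{prf}
The set $S\se M$ of points at which $\Omega$ is smooth is open and
contains $C$. Choose an open set $T$ with $C\se T\se\ol{T}\se S$, and
apply Proposition \ref{prop:smoothing} to $A:=M\setminus S$ and
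$O:=M\setminus\ol{T}$.
\end{prf}

\begin{corollary}[The Theorem of M\"uller and Wockel]\label{cor:main}
Forgetting the smooth structure is a bijection from the smooth
equivalence classes of smooth principal $K$-bundles over $M$ to the
continuous equivalence classes of continuous ones.
\end{corollary}

\begin{prf}
Theorem \ref{thm:bundles} with $C=S=\emptyset$ gives surjectivity, and
Theorem \ref{thm:equiv} with $C=\emptyset$ gives injectivity.
\end{prf}

\section{Related Topics}

The proof of Theorem \ref{thm:bundles} produces smooth transition
functions on a cover chosen for the purpose. We conclude by recovering
the cohomological formulation of \cite[Sect.\ 3]{MW}, in which the
cover may be prescribed.

\begin{remark}[Non-Abelian \v{C}ech Cohomology]
For an open cover $\cU=(U_{i})_{i\in I}$ of $M$, a \emph{cocycle} is a
family of maps $k_{ij}\colon U_{i}\cap U_{j}\to K$ with
$k_{ij}k_{jl}=k_{il}$ on triple intersections. Cocycles $k$ and $k'$
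are \emph{cohomologous} if $k_{ij}'=f_{i}^{-1}k_{ij}f_{j}$ for some
maps $f_{i}\colon U_{i}\to K$. The set of classes is written
$\check{H}^{1}_{c}(\cU,K)$ if all maps are required to be continuous,
and $\check{H}^{1}_{s}(\cU,K)$ if they are required to be smooth.
\end{remark}

\begin{corollary}[Cocycles on a Prescribed Cover]
For every open cover $\cU$ of $M$, the natural map
$\check{H}^{1}_{s}(\cU,K)\to\check{H}^{1}_{c}(\cU,K)$ is bijective.
Hence so is the map $\check{H}^{1}_{s}(M,K)\to\check{H}^{1}_{c}(M,K)$
between the direct limits over all covers.
\end{corollary}

\begin{prf}
A continuous cocycle has the form $k_{ij}=s_{i}^{-1}s_{j}$ for
sections $s_{i}\colon U_{i}\to P$ of the bundle $\cP$ glued from it.
Give $\cP$ a smooth structure by Theorem \ref{thm:bundles}. Each
$\cP|_{U_{i}}$ is continuously trivial, so it has a smooth section
$t_{i}$ over all of $U_{i}$ by Theorem \ref{thm:equiv}. The smooth
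cocycle $t_{i}^{-1}t_{j}$ is cohomologous to $k$ by means of
$f_{i}:=s_{i}^{-1}t_{i}$.

If two smooth cocycles are continuously cohomologous, their bundles
are continuously equivalent, hence smoothly equivalent. The local
forms of a smooth equivalence over the $U_{i}$ (Remark
\ref{rem:equiv}) show that the cocycles are smoothly cohomologous.
\end{prf}

\end{document}
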